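# The Lagrangian cobordism group of a symplectic bielliptic surface

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every closed connected weakly exact Lagrangian in a symplectic bielliptic surface is Lagrangian concordant to a flat torus or Klein bottle. We deduce Muñiz-Brea's conjecture that fibres and sections generate the Lagrangian cobordism group. We then compute the whole group for both types of surface, and show that the Biran–Cornea map to the Grothendieck group of the Fukaya category is an isomorphism.

## 1. Introduction

### 1.1. Setting

Let $z_1=(x_1,y_1)$ be coordinates on $\mathbb R^2$, with standard basis $e_1,e_2$. Let $z_2=(x_2,y_2)$ be coordinates on $F=\mathbb R^2/\mathbb Z^2$, with lattice basis $v_1,v_2$. Fix $a,b>0$ and $n\in\{1,2\}$. Let $\mathbb Z^2$ act on $\mathbb R^2$ by translation, and on $F$ by $\rho(e_1)=-1$ and $\rho(e_2)=\tau$, the translation by $v_2/n$. Put
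$$X=(\mathbb R^2\times F)/\mathbb Z^2,\qquad \omega=a\,dx_1\wedge dy_1+b\,dx_2\wedge dy_2 .$$
These are the symplectic bielliptic surfaces of [MB], of type I if $n=1$ and type II if $n=2$. The coordinates $(x_1,x_2)$ define a Lagrangian torus fibration $\pi$ over a Klein bottle.

Put $H=\rho(\mathbb Z^2)$, $\tilde B=\mathbb R^2/\ker\rho$ and $T=\tilde B\times F$, so that $X=T/H$. For closed geodesics $\gamma\subset\tilde B$ and $c\subset F$, let $[\gamma,c]\subset X$ be the image of $\gamma\times c$. It is an embedded, $\pi_1$-injective Lagrangian torus or Klein bottle. We call these Lagrangians *flat*.

We use the cobordism group of [MB]. Fix an abelian group $G$, written additively, and a homomorphism $\mathbb Z/2\to G$ sending $1$ to $\epsilon$. Write $G[2]$ for the 2-torsion subgroup. A *brane* is an embedded Lagrangian with a grading for $(dz_1\wedge dz_2)^2$, a Pin structure and a $G$-local system. A grading orients a Lagrangian relative to the local system $\xi$ with fibre $\mathbb Z$ and monodromy $-1$ around the $x_1$-circle.

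The group $\operatorname{Cob}(X)$ is generated by closed branes that are *weakly exact*, meaning $\omega(\pi_2(X,L))=0$. There are two kinds of relation.

* The two sets of ends of an embedded brane cobordism in $X\times\mathbb C$ have equal sums, provided that its preimage in $T\times\mathbb C$ bounds no nonconstant holomorphic disc for some compatible almost complex structure.
* Twisting both the Pin structure and the local system by one class in $H^1(L;\mathbb Z/2)$ does not change a brane.

Let $\operatorname{Cob}^{trop}(X)$ be the subgroup generated by branes on fibres and sections of $\pi$.

### 1.2. Previous results

Biran and Cornea [BC2] constructed a surjection from the Lagrangian cobordism group to $K_0(D^b\mathcal Fuk)$ and asked when it is an isomorphism. Among closed manifolds, this is known for $T^2$ [H] and, using immersed cobordisms, for surfaces of higher genus [P, RF]. In higher dimensions, groups generated by torus fibres are studied in [SS, MB2].

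For $X$ of type I, Muñiz-Brea computed the subgroup $\operatorname{Cob}^{trop}(X)$ [MB, Theorem A]. He showed that it maps isomorphically to $K_0$ when $G=U_\Lambda$, the unitary group of the Novikov field [MB, Theorem B]. He conjectured that $\operatorname{Cob}^{trop}(X)=\operatorname{Cob}(X)$, and he left type II open. The obstacle to the conjecture was the lack of a description of all weakly exact Lagrangians.

### 1.3. New results

**Theorem 1.** *Every closed connected weakly exact Lagrangian $L\subset X$ is joined to a flat Lagrangian by an embedded Lagrangian cobordism $V\cong L\times\mathbb R$ with $\pi_2(X\times\mathbb C,V)=0$. The same holds in every 4-torus with a constant symplectic form, with affine Lagrangian tori as the flat Lagrangians.*

**Theorem 2.** *For both types and every $G$, we have $\operatorname{Cob}^{trop}(X)=\operatorname{Cob}(X)$. In particular, the conjecture of [MB] holds.*

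**Theorem 3.** *Suppose $G=2G$. There is a split exact sequence*
$$0\to(\mathbb R/\mathbb Z\oplus G)^2\oplus G[2]\to\operatorname{Cob}(X)\to H_2(X;\xi)\to0 .$$
*Here $H_2(X;\xi)$ is $\mathbb Z^4\oplus\mathbb Z/2$ in type I and $\mathbb Z^4$ in type II. The homology class, the flux and the three holonomies of §6.1 form a complete set of invariants.*

**Corollary 4.** *For $G=U_\Lambda$ and both types, the map $\operatorname{Cob}(X)\to K_0(D^b\mathcal Fuk(X))$ is an isomorphism.*

To my knowledge, these are the first closed 4-manifolds with nonzero Fukaya category for which the Biran–Cornea map is shown to be an isomorphism. Theorem 1 asserts concordance, not Hamiltonian isotopy in $X$.

### 1.4. Inputs and method

We use the following results.

**(N)** If $Q$ is the 2-torus [DGI, Theorem B] or the Klein bottle [GWY, Theorem 1.1], every closed connected exact Lagrangian in $T^*Q$ is Hamiltonian isotopic to the zero section. The preprint [GWY] is used only in §3.3.

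**(I)** Two Lagrangian tori in $T^*T^2$ intersect if both inclusions are $\pi_1$-isomorphisms and $p\,dq$ has the same periods on both. Indeed, a translation makes both exact, so this follows from (N) and the non-displaceability of the zero section [LS].

**(R)** Give $S^2\times F$ a product symplectic form. For every compatible $J$, the $J$-holomorphic spheres in the class $[S^2\times pt]$ are the fibres of a smooth fibration, which depends smoothly on $J$ in families [McD, W]. No genericity is needed, because this class generates $\pi_2$ and its spheres are automatically regular.

Corollary 4 also uses mirror symmetry, in the form stated in §7.

Lifting a weakly exact Lagrangian to $T^*T^2$ is a known device; see [D], which points out the difficulty that the isotopy from (N) need not descend. We overcome this in two stages. First we make the isotopy descend to an infinite cyclic cover of $X$, by separating the lifts and inflating. This follows the strategy of [DGI, CD], with an area estimate in place of neck stretching. Then we remove the remaining double points by shearing the suspension of the isotopy.

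## 2. Preliminaries

**Lemma 2.1.** *Let $L_1$ be a closed connected weakly exact Lagrangian in a torus $\mathbb R^4/\Gamma$ with a constant symplectic form. Then $L_1$ is a torus, and $\pi_1(L_1)$ maps isomorphically onto $\Gamma\cap\Pi$ for a Lagrangian plane $\Pi$. A lift of $L_1$ to $\mathbb R^4/(\Gamma\cap\Pi)\cong T^*T^2$ is exact after a translation.*

*Proof.* Take the origin on $L_1$, and let $P\subset\Gamma$ be the image of $\pi_1(L_1)$. For based loops $\alpha,\beta$ in $L_1$, the square $(s,t)\mapsto\alpha(s)+\beta(t)$ has boundary on $L_1$ and area $\omega([\alpha],[\beta])$. Hence $P$ is isotropic.

Choose linear Darboux coordinates with $P\subset\Pi=\{p=0\}$, and lift $L_1$ to $\mathbb R^4/P$. By weak exactness, the period homomorphism of $p\,dq$ factors through $P$. So a translation in $p$ makes the lift exact.

If $P$ had rank at most one, $\mathbb R^4/P$ would be $\mathbb R^2\times\mathbb C$ or $T^*S^1\times\mathbb C$. These contain no closed exact Lagrangian [Gro]. So $P$ has rank two. Now apply (N) to the lift to $\mathbb R^4/(\Gamma\cap\Pi)$. ∎

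A *half-turn* of a flat 2-torus is a map $z\mapsto z_0-z$.

**Lemma 2.2.** *Let $C$ be a finite union of disjoint essential embedded circles in a flat 2-torus. Suppose $C$ is invariant under $\phi$, a half-turn or a translation of finite order. Then a $\phi$-equivariant Hamiltonian isotopy takes $C$ to a union of closed geodesics.*

*Proof.* Curve shortening flow is equivariant and keeps the circles embedded and disjoint. For essential circles it exists for all time, and the curvature tends to zero [Gra]. It is an exact isotopy, because an essential embedded circle has total signed curvature zero.

At a large time the circles are graphs over a fixed closed geodesic. Deform each function linearly to its mean value. This is again an exact equivariant isotopy of embeddings. Extend to an ambient Hamiltonian isotopy and average the Hamiltonian. ∎

Now let $L\subset X$ be closed, connected and weakly exact. Apply Lemma 2.1 to a component $L_1$ of its preimage in $T$. In particular, $L$ is a $\pi_1$-injective torus or Klein bottle.

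Let $\sigma$ be the deck transformation of $T$ given by $e_1$. Its linear part is $(1,-1)$. Since $\sigma L_1$ equals $L_1$ or is disjoint from it, $\Pi$ and $\sigma\Pi$ are not transverse: otherwise the tori would be distinct with nonzero intersection number. So $\Pi$ contains a nonzero vector of one of the two factors $\mathbb R^2$. Being Lagrangian and rational, $\Pi=\Pi_1\times\Pi_2$ is a product of rational lines.

Let $u\in\mathbb Z^2$ be primitive in $\Pi_1$ and put $\phi=\rho(u)$, so that $\phi^2=1$. Choose linear coordinates $(q_i,p_i)$ on the two factors such that
$$\omega=\textstyle\sum dp_i\wedge dq_i,\qquad \Pi=\{p=0\},\qquad u=(\tfrac12,0),\qquad F=\mathbb R/\mathbb Z\times\mathbb R/b\mathbb Z .$$
Put $\hat F=\mathbb R/\mathbb Z\times\mathbb R$, and consider the coverings
$$T^*T^2=T^*S^1\times\hat F\ \longrightarrow\ M=T^*S^1\times F\ \longrightarrow\ M_\phi=M/\iota\ \longrightarrow\ X,$$
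where $\iota(q_1,p_1,z)=(q_1+\frac12,p_1,\phi z)$. The last covering is infinite cyclic, and its generator shifts $p_1$ by a nonzero constant.

The image of $\pi_1(L)$ in $\mathbb Z^2$ lies in $\mathbb Zu$. So $L$ lifts to $M_\phi$, and we identify it with a lift. Let $N\subset M$ be its preimage, and let $\hat L_j$ be the components of its preimage in $T^*T^2$. By Lemma 2.1, each $\hat L_j$ is a torus whose inclusion is a $\pi_1$-isomorphism.

The deck group $D$ of $T^*T^2\to M_\phi$ permutes the $\hat L_j$ transitively. It preserves $p_1$ and acts on $\hat F$ by maps $z\mapsto\pm z+\text{const}$. Therefore $\lambda=p_1dq_1+p_2dq_2$ has the same period along the $q_1$-class on every $\hat L_j$. Choose the origin of $p_1$ so that this period is zero. Let $\ell_j$ be the period along the $q_2$-class on $\hat L_j$.

## 3. Unknotting in the cyclic cover

**Proposition 3.1.** *There is an exact Lagrangian isotopy in $M_\phi$ from $L$ to the image of $\{p_1=0,\ p_2=\ell_0\}$.*

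### 3.1. Separating the lifts

Choose $R$ with $N\subset\{|p_1|<R\}$. Compactify this set to $Z=S^2\times F$ by adding $S=S_+\cup S_-$, the copies of $F$ over the poles. The involution $\iota$ extends to $Z$.

Give $L$ a flat metric. Take a Weinstein neighbourhood $\{|\mathsf p|\le2r_0\}$ of $L$ inside $\{|p_1|<R\}$, with local flat coordinates $(\mathsf q,\mathsf p)$. On it define
$$J\partial_{\mathsf q_i}=-\delta\,\partial_{\mathsf p_i},\qquad J\partial_{\mathsf p_i}=\delta^{-1}\partial_{\mathsf q_i},$$
where $\delta>0$ is so small that $\pi r_0^2/\delta>\omega(S^2\times pt)$. The associated metric $\delta|d\mathsf q|^2+\delta^{-1}|d\mathsf p|^2$ is flat and Kähler, and
$$\mathsf p\,d\mathsf q=-\tfrac1{2\delta}\,d|\mathsf p|^2\circ J.\tag{1}$$

Pull $J$ back to $M$. Extend it to an $\iota$-invariant compatible structure on $Z$ that agrees near $S$ with an invariant product structure $J_0$. Join $J_0$ to $J_1=J$ through invariant compatible structures $J_t$, constant near $S$.

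By (R) and positivity of intersections, each $J_t$-fibre meets each of $S_\pm$ once and transversely. Projection along the fibres to $S_+=F$ gives equivariant fibrations $f_t:Z\to F$, with $f_0=\mathrm{pr}$. Let $\hat f:S^2\times\hat F\to\hat F$ be the corresponding $D$-equivariant lift of $f_1$.

**Lemma 3.2.** *The sets $\hat f(\hat L_j)$ are pairwise disjoint.*

*Proof.* Suppose a fibre $C\cong S^2$ of $\hat f$ meets two of the $\hat L_j$. Choose $r\in[r_0,2r_0)$ such that $C$ is transverse to the boundaries of the tubes $U_j=\{|\mathsf p|\le r\}$. These boundaries cut $C$ into inner and outer pieces.

*Every outer piece $\Sigma$ meets the preimage of $S$.* This is the no-escape argument of [AS, Lemma 7.2]. If it fails, then $\Sigma\subset T^*T^2$. Each boundary circle of $\Sigma$ is contractible in $S^2\times\hat F$, so its class is a multiple of the $q_1$-class. The closed form $\lambda-\mathsf p\,d\mathsf q$ on $U_j$ has period zero on that class. Hence
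$$0<\int_\Sigma\omega=\int_{\partial\Sigma}\mathsf p\,d\mathsf q .$$
If $v$ is positively tangent to $\partial\Sigma$, then $Jv$ points into $\Sigma$, so $d|\mathsf p|^2(Jv)>0$. By (1) the last integral is negative, a contradiction. It follows that there are at most two outer pieces.

*An inner piece that meets $\hat L_j$ is not a disc.* Such a disc would lift to the universal cover of $U_j$, a domain in flat $\mathbb C^2$. It would pass through the centre of a ball of radius $r/\sqrt\delta$ and have its boundary outside the open ball. By the monotonicity inequality its area would be at least $\pi r^2/\delta$, which exceeds $\omega(C)$.

So two inner pieces have at least two boundary circles each. The dual graph of the decomposition is a tree, so these two pieces have at most one common neighbour. There are therefore at least three outer pieces, a contradiction. ∎

The sets $\hat f(\hat L_j)$ are compact and connected, and each contains an essential loop of the cylinder $\hat F$. Choose disjoint connected compact subsurfaces that are neighbourhoods of them and are permuted by $D$. Add to each the bounded components of its complement. These components are discs, so they contain none of the other subsurfaces.

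We obtain a $D$-invariant, locally finite family of disjoint essential annuli $A_j$ with $\hat f(\hat L_j)\subset\operatorname{int}A_j$. Index them by $\mathbb Z$ in increasing order. Choose slightly larger annuli $A_j'$ with the same properties.

### 3.2. Inflation

Let $\mu\ge0$ be a $D$-invariant 2-form on $\hat F$ that is positive exactly outside $\bigcup A_j$. It descends to $F$. Let $m_j>0$ be its integral between $A_j$ and $A_{j+1}$. Any $D$-invariant choice of the $m_j$ can be realised, and we fix one below. For $K\ge0$, the form $\omega+Kf_t^*\mu$ tames $J_t$. For $t=1$ it vanishes on $N$.

**The Moser flow.** Since $f_t$ and $f_t|_S$ are submersions, there is an invariant vector field $\Xi_t$, tangent to $S$, with $df_t(\Xi_t)=-\partial_tf_t$. Its flow $\Theta_t$ satisfies $f_t\circ\Theta_t=\mathrm{pr}$. Put
$$\Omega_{t,K}=\Theta_t^*\omega+K\,\mathrm{pr}^*\mu,\qquad\beta_t=\Theta_t^*\big(\omega(\Xi_t,\cdot)\big).$$
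Then $\partial_t\Omega_{t,K}=d\beta_t$. The forms $\Omega_{t,K}$ are symplectic on $Z$, on $S$, and on the fibres of $\mathrm{pr}$.

We correct $\beta_t$ so that the Moser flow preserves $S$. For a vertical vector $v$ at a point of $S$, define $w_{t,K}(v)\in TS$ by
$$(\Theta_t^*\omega+K\mu)(w_{t,K}(v),\cdot)=-\Theta_t^*\omega(v,\cdot)\quad\text{on }TS.\tag{2}$$
The vectors $v+w_{t,K}(v)$ form the $\Omega_{t,K}$-orthogonal complement of $TS$. Identify a neighbourhood of each pole equivariantly with a disc in its tangent plane, and set
$$k_{t,K}(v,z)=\chi(|v|)\,\beta_t\big(v+w_{t,K}(v)\big).$$
Here $\beta_t$ is evaluated at the point $z$ of $S_\pm$, and $\chi$ is a fixed cutoff equal to $1$ near $0$.

Define $E_{t,K}$ by $\Omega_{t,K}(E_{t,K},\cdot)=dk_{t,K}-\beta_t$. This field is invariant and tangent to $S$. Its flow satisfies $\psi_{t,K}^*\Omega_{t,K}=\Omega_{0,K}$. For $K=0$ we have $k_{t,0}=0$ and $\psi_{t,0}=\Theta_t^{-1}$. Hence
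$$N_K=\psi_{1,K}^{-1}\Theta_1^{-1}(N)\subset Z\setminus S$$
is a smooth invariant family with $N_0=N$, and $N_K$ is Lagrangian for $\omega+K\,\mathrm{pr}^*\mu$.

**Confinement.** Fix compact collars of the circles $\partial A_j'$ inside $\{\mu>0\}$. Over these collars, (2) shows that $k_{t,K}$ is $C^1$-bounded as $K\to\infty$. The symplectic complement of the vertical distribution does not depend on $K$, and $\Omega_{t,K}$ grows linearly in $K$ on it. So $d\,\mathrm{pr}(E_{t,K})=O(1/K)$ over the collars, and for large $K$ no trajectory crosses a collar in unit time.

The $j$-th lift of $\Theta_1^{-1}(N)$ lies over $A_j$. Therefore, for large $K$, the $j$-th lift of $N_K$ lies over $\operatorname{int}A_j'$.

**Exactness.** Put $\kappa=1+Kb^{-1}\int_F\mu$. Moser's argument gives equivariant diffeomorphisms $g_K$ of $F$ with $g_0=\mathrm{id}$ and $g_K^*\omega_F=(\omega_F+K\mu)/\kappa$. Apply to $N_K$ the conformally symplectic map
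$$(q_1,p_1,z)\mapsto(q_1,p_1/\kappa,g_K(z)).$$
This gives an invariant Lagrangian isotopy of $N$ in $(M,\omega)$. Translate it in $p_1$ to keep the common $q_1$-period equal to zero.

Let $\ell_j(K)$ be the $q_2$-periods of the lifts. Compute the area of a cylinder joining $q_2$-loops on consecutive lifts. The result is
$$\ell_{j+1}(K)-\ell_j(K)=(\ell_{j+1}-\ell_j+Km_j)/\kappa.\tag{3}$$
By (I), this is nonzero for all $K\ge0$. Hence $\ell_{j+1}>\ell_j$.

We may therefore repeat the construction with the $D$-invariant choice $m_j=\ell_{j+1}-\ell_j$. Then $\int_F\mu=b$ and $\kappa=1+K$. By (3), $\ell_j(K)-\ell_j$ is independent of $j$. If $\phi$ is a half-turn, an element of $D$ reverses the sign of this difference, so it is zero. If $\phi$ is a translation, cancel it by a translation in $p_2$, which commutes with $\iota$.

All periods are now constant. So the isotopy descends to an exact isotopy of $L$ in $M_\phi$.

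### 3.3. End of the proof

Run this isotopy up to a large $K$. Then apply Lemma 2.2 to the images in $F$ of the circles $g_K(\partial A_j')$. We may thus assume $\hat L_j\subset\{p_2\in I_j\}$, for disjoint open intervals $I_j$ permuted by $D$.

By (I), $\hat L_0$ meets $\{p_1=0,\ p_2=\ell_0\}$, so $\ell_0\in I_0$. Shift $p_2$ so that $\ell_0=0$. The stabiliser $D_0$ of $\hat L_0$ has order at most two and preserves the periods. It therefore acts by the cotangent lift of a free action on $T^2$. The quotient $Q=T^2/D_0$ is a torus or a Klein bottle.

The set $O=\{p_2\in I_0\}/D_0$ is an open subset of $M_\phi$. It is also a fibrewise star-shaped neighbourhood of the zero section in $T^*Q$, and $L\subset O$ is exact there. By (N), there is a Hamiltonian isotopy $L_t$ in $T^*Q$ from $L$ to the zero section. For small $s>0$, all the fibrewise rescalings $sL_t$ lie in $O$. First shrink $L$ to $sL$, then follow $sL_t$. This proves Proposition 3.1. ∎

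## 4. Removing double points

**Lemma 4.1.** *Let $X'\to X''$ be a regular symplectic covering. Let $p:X'\to\mathbb R^k$ be an invariant moment map of a Hamiltonian $\mathbb R^k$-action. Suppose that every nontrivial deck transformation $g$ shifts $p$ by a nonzero constant $s(g)$. Let $j_t:L\to X'$ be an exact isotopy of Lagrangian embeddings of a closed manifold, and suppose that $j_0$ and $j_1$ project to embeddings.*

*Then an embedded Lagrangian cobordism $L\times\mathbb R\subset X''\times\mathbb C$ joins the projection of $j_0(L)$ to the projection of an $\mathbb R^k$-translate of $j_1(L)$.*

*Proof.* Give $\mathbb C$ coordinates $(t,h)$ with symplectic form $dh\wedge dt$. Extend $j_t$ smoothly to be constant outside $[0,1]$, after reparametrising. Its Lagrangian suspension is $(x,t)\mapsto(j_t(x),t,\mathsf H_t(x))$, where $\mathsf H_t=0$ for $t\notin[0,1]$.

Only finitely many $g\ne1$ satisfy $gj_t(L)\cap j_t(L)\neq\emptyset$ for some $t$. Choose $C\in\mathbb R^k$ such that $|C\cdot s(g)|>2\max|\mathsf H|$ for all of them. Choose $w:\mathbb R\to\mathbb R^k$ with $w=0$ near $-\infty$, $w'=C$ on $[0,1]$, and $w$ constant near $+\infty$.

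Write the action as $y\mapsto y+w$, so that it translates the coordinates $q$ conjugate to $p$. The map
$$(y,t,h)\mapsto\big(y+w(t),\,t,\,h-w'(t)\cdot p(y)\big)$$
is a symplectomorphism. Apply it to the suspension and project to $X''\times\mathbb C$.

The action commutes with the deck group. So a double point would give $j_t(x')=gj_t(x)$ with $g\ne1$. By hypothesis this forces $t\in[0,1]$. The two $h$-coordinates then differ by at least $|C\cdot s(g)|-2\max|\mathsf H|>0$. So there is no double point. ∎

**Proof of Theorem 1.** Apply Lemma 4.1 to $M_\phi\to X$, with $p=p_1$ and the isotopy of Proposition 3.1. The final Lagrangian lies in a level set of $p_1$, so it projects injectively onto a flat Lagrangian.

For a 4-torus, use instead the covering by $T^*T^2$ from Lemma 2.1, the moment map $(p_1,p_2)$, and the isotopy from (N).

In both cases $V$ is $\pi_1$-injective in an aspherical manifold, so the relative $\pi_2$ vanishes. ∎

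Every brane structure on $L$ extends over $V$. Also, a disconnected brane is cobordant to the sum of its components. Hence **flat branes generate $\operatorname{Cob}(X)$.**

## 5. Fibres and sections generate

We regard pairs of a Pin structure and a local system modulo the second relation of §1.1, and call the classes *structures*. They form a torsor over $H^1(L;G)$. So if $V$ is a connected brane cobordism and $H_1(L)\to H_1(V)$ is split injective for an end $L$, every brane on $L$ extends over $V$.

The product of $L$ with a U-shaped curve shows that shifting the grading by one reverses the sign of a class. It may also change the Pin structure; we include that change in the word *shift*.

### 5.1. Surgery cobordisms

**Lemma 5.1.** *Let $Q$ be a flat 2-torus and $\phi$ the identity or a half-turn. Let $C'$ and $C''$ be $\phi$-invariant finite unions of parallel closed geodesics, in two different directions, with each family coherently oriented.*

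*There is a $\phi$-invariant embedded Lagrangian cobordism $W\subset Q\times\mathbb C$ of Maslov class zero from $(C',C'')$ to a coherently oriented union $C$ of parallel geodesics, with $[C]=[C']+[C'']$. It is equivariantly homotopy equivalent to $C'\cup C''$. If $\phi$ is a half-turn, a fixed point lies on $C$ exactly when it lies on just one of $C'$ and $C''$.*

*Proof.* Take the trace of the surgery that respects the orientations at all crossings [BC1, §6.1; H, §5]. Use translates of a single affine chart and a single handle. The local model is $\{\zeta(t)x:x\in S^1\subset\mathbb R^2\}\subset\mathbb C^2$ for a plane curve $\zeta$. It is invariant under $-1$ on the first factor. The outgoing end is made cylindrical by cutting off a generating function in a Weinstein neighbourhood, and both can be chosen invariant.

The trace is obtained by attaching one 1-handle for each crossing, which gives its homotopy type. The phases of $C'$ and $C''$ are constant and the handles are identical. So gradings that match across one handle match across all of them.

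Some constant 1-form is positive along the surgered curves, so they are essential and coherently oriented. Straighten them by Lemma 2.2 and append the suspension. An equivariant isotopy does not move the isolated fixed points, which gives the last assertion. ∎

Write $H_\gamma$ and $H_c$ for stabilisers in $H$. If $\gamma$ has primitive direction $u\in\mathbb Z^2$, then $H_\gamma=\langle\rho(u)\rangle$. Call $\gamma$ *odd* if $\rho(u)$ is a half-turn, and *even* otherwise. Call $c$ *special* if $H_c$ contains a half-turn, and *generic* otherwise. Then $[\gamma,c]$ is a Klein bottle exactly when $\gamma$ is odd and $\rho(u)c=c$. The directions $e_1,v_1$ are *horizontal* and $e_2,v_2$ are *vertical*.

There are two kinds of embedded hypersurface in $X$ that are circle bundles $Y\to Q$ over flat tori:
$$Y_c=(\tilde B\times c)/H_c\to\tilde B/H_c,\qquad Y_\gamma=(\gamma\times F)/\langle\tau\rangle\to F/\tau\quad(\gamma\text{ even}).$$
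The bundle is nonorientable for $Y_c$ with $c$ special, and trivial in all other cases.

Lemma 5.1 gives embedded cobordisms $V\subset X\times\mathbb C$ with flat ends in two ways. We can take the preimage of $W\subset Q\times\mathbb C$ in $Y\times\mathbb C$. Or, for odd $\gamma$ and invariant $W\subset F\times\mathbb C$, we can take $(\gamma\times W)/H_\gamma$.

These cobordisms give relations in $\operatorname{Cob}(X)$, as in [MB, §4.9]. Indeed, the preimage of $V$ in $T\times\mathbb C$ is a finite disjoint union of products of a geodesic with a surface of Maslov class zero. So $V$ admits a grading. It admits a Pin structure because $w_2(V)=w_1(V)^2$, and $w_1(V)=w_1(\xi)$ is pulled back from a circle. Simple discs on the surface factors have expected dimension $-1$. By Lazzarini's theorem on the existence of simple discs [La], a generic almost complex structure has no nonconstant discs on them. The product structure then has none on the preimage of $V$.

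### 5.2. Moves in a circle bundle

Consider a brane $\mathbb L$ on the preimage in $Y$ of a closed geodesic $\delta\subset Q$. Its *fibre holonomy* is the holonomy along a circle fibre, plus $\epsilon$ if the Pin structure there differs from the one given by a rotation-invariant frame. This depends only on the structure. It is preserved by shifts and is constant along the connected cobordisms in $Y\times\mathbb C$ just constructed.

Identify $\xi|_Y$ with the orientation system of the fibres. A grading then orients $\delta$. For $z=(s,k)\in\mathbb R\oplus G$, define $\mathbb L^z$ as follows: slide $\delta$ to its left across area $s$, and twist by the local system pulled back from $\delta$ with holonomy $k$.

**Lemma 5.2.** *Fix $g\in G$, with $2g=0$ if $Y$ is nonorientable. Consider the branes in $Y$ with fibre holonomy $g$.*

*(a) The class $\Delta_{Y,g}(z)=\mathbb L^z-\mathbb L$ is independent of $\mathbb L$ and additive in $z$.*

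*(b) All these branes lie in the subgroup generated by the image of $\Delta_{Y,g}$ and any two of them whose geodesics meet once.*

*Proof.* Let $\delta'$ and $\delta''$ meet once. The surgery cobordism is homotopy equivalent to $Y|_{\delta'\cup\delta''}$, so any structures with fibre holonomy $g$ on its incoming ends extend over it. We get a relation $\mathbb L=\mathbb L'+\mathbb L''$ with $[\delta]=[\delta']+[\delta'']$, in which $\mathbb L'$ can be prescribed.

Translate $Q$ parallel to $\delta''$, and twist by a local system on $Q$ that is trivial on $\delta''$. This gives $\mathbb L^z=(\mathbb L')^z+\mathbb L''$. Symmetrically, $\mathbb L^z=\mathbb L'+(\mathbb L'')^z$. Hence
$$(\mathbb L')^z-\mathbb L'=(\mathbb L'')^z-\mathbb L''.$$
We may replace $\mathbb L'$ by $(\mathbb L')^w$ without changing $\mathbb L''$, so this class is additive in $z$.

Branes over parallel geodesics differ by such a move and by shifts. A shift reverses the signs of both the class and $z$. So the homomorphism depends only on the direction of the geodesic, and it agrees for directions that form a lattice basis. Euclid's algorithm now proves (a). Together with the relations $\mathbb L=\mathbb L'+\mathbb L''$, it also proves (b). ∎

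### 5.3. Moves over an odd geodesic

Let $\gamma$ be odd, with half-turn $\phi$. Here $V$ is homotopy equivalent to the mapping torus of $\phi$ on $C'\cup C''$. Take geodesics $c',c''$ that meet once. We use three cases.

**(S1)** Both are invariant, and $C'=c'$, $C''=c''$. All three ends are Klein bottles, and
$$H_1(V)=\mathbb Z\oplus(\mathbb Z/2)[c']\oplus(\mathbb Z/2)[c''].$$
The first homology of each end is a direct summand. An invariant geodesic through a fixed point $x$, with direction $v'+v''$ for a basis $v',v''$, arises in this way: take $c'$ and $c''$ through $x+v'/2$, with directions $v'$ and $v''$.

**(S2)** Only $c'$ is invariant, and $C'=c'$, $C''=c''\cup\phi c''$. The ends are the torus $[\gamma,c'']$ and two Klein bottles. The class $[c'']$ generates an infinite cyclic direct summand of $H_1(V)$, so the holonomy along $c''$ can be prescribed.

**(S3)** Neither is invariant, and $C'=c'\cup\phi c'$, $C''=c''\cup\phi c''$. The two outgoing circles avoid the fixed points, so $\phi$ exchanges them. Up to homotopy, $V$ is a trivial circle bundle over the graph $(C'\cup C'')/\phi$, in which $c'$ is an embedded cycle. So every brane on $[\gamma,c']$ extends over $V$.

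### 5.4. Proof of Theorem 2

Let $\mathcal T$ be the subgroup generated by branes on fibres and flat sections of $\pi$. Call a flat Lagrangian *good* if all its branes lie in $\mathcal T$. We show that every flat Lagrangian is good.

The fibres are the $[\gamma,c]$ with $\gamma$ and $c$ vertical. A Klein bottle $[\gamma,c]$ is a section if its directions have the form $e_1+me_2$ and $v_1+m'v_2$ with $m,m'\in\mathbb Z$. Put
$$c_0=\{y_2=0\},\quad c_1=\{y_2=\tfrac12\},\quad d_0=\{x_2=0\},\quad d_1=\{x_2=\tfrac12\}.$$

*Step 1: $\gamma$ vertical.* The base of $Y_{c_0}$ has lattice basis $e_1,\ e_1+ne_2$, and geodesics in these directions carry sections. By Lemma 5.2, $\mathcal T$ contains all branes on $[\gamma,c_0]\cong\gamma\times c_0$ with fibre holonomy zero in $Y_{c_0}$. Their holonomy along $\gamma$ is arbitrary. Now apply Lemma 5.2 in $Y_\gamma$, using one of these branes and the fibres of $\pi$. It shows that every $[\gamma,c]$ is good.

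*Step 2: Klein bottles.* First let $\gamma$ have direction $e_1+me_2$. Invariant geodesics in the directions $v_1$ and $v_1+v_2$ give sections. By (S1) and Euclid's algorithm, every Klein bottle over $\gamma$ is good.

An arbitrary Klein bottle lies in some $Y_c$ with $c$ special, and its branes have fibre holonomy in $G[2]$. The lattice of $\tilde B/H_c$ has a basis consisting of a vertical vector and one of $e_1,\ e_1+e_2$. The Lagrangians in these two directions are good, so Lemma 5.2 applies.

*Step 3: $c$ generic.* Let $\gamma_0$ be horizontal. By (S2) and Step 2, for every $g$ some brane on $[\gamma_0,c]$ with fibre holonomy $g$ in $Y_c$ lies in $\mathcal T$. Horizontal and vertical geodesics meet once in $\tilde B/H_c$. By Step 1 and Lemma 5.2, every $[\gamma,c]$ is good.

*Step 4: tori with $c$ special.* If $\gamma$ is even, apply Lemma 5.2 in $Y_\gamma$, using generic geodesics and Step 3.

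If $\gamma$ is odd, with half-turn $\phi$, then $n=2$ and $c$ is invariant under $\phi\tau$ but not under $\phi$ or $\tau$. A geodesic is $\tau$-invariant exactly when its direction is congruent to $v_2$ modulo 2. So the direction $v$ of $c$ extends to a basis $v,v''$ with $v+v''\equiv v_2\pmod2$. Apply (S3) to $c$ and a generic geodesic of direction $v''$. The outgoing circles are invariant under $\tau$ but not under $\phi$, so they are generic. By Step 3, $[\gamma,c]$ is good.

Since flat branes generate, $\mathcal T=\operatorname{Cob}(X)$. ∎

## 6. Computation of the group

In this section $G=2G$.

### 6.1. Invariants

**Homology.** The twisted fundamental class defines a homomorphism $\operatorname{Cob}(X)\to H_2(X;\xi)$. Consider the $F$-bundle $X\to B=\mathbb R^2/\mathbb Z^2$. The system $H_1(F)\otimes\xi$ is trivial, $H_2(B;\xi)=0$, and $H_0(B;\xi)=\mathbb Z/2$. So the Serre spectral sequence gives an exact sequence
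$$(\mathbb Z/2)[F]\to H_2(X;\xi)\to H_1(B)\otimes H_1(F)\to0 .$$

Let $\gamma_0$ be horizontal. The boundary of the chain $\{0\le x_1\le1,\ 0\le y_2\le\frac12\}$ over $\gamma_0$ shows that $[F]$ is the difference of the classes of $[\gamma_0,c_0]$ and $[\gamma_0,c_1]$. In type II these two Lagrangians differ by sliding $\gamma_0$, so $[F]=0$. In type I, $F$ meets the torus $\{z_2=0\}$ once, so $[F]\ne0$. This gives the groups stated in Theorem 3.

Sections realise all the classes $(e_1+me_2)\otimes(v_1+m'v_2)$, so $\operatorname{Cob}(X)\to H_2(X;\xi)$ is onto.

Fix a brane $\mathbb F$ on a fibre of $\pi$. Fix also a brane $\mathbb M$ on $[\gamma,c_0]$, with $\gamma$ vertical and fibre holonomy zero in $Y_{c_0}$. They map to $\pm e_2\otimes v_2$ and $\pm ne_2\otimes v_1$. So their classes are independent, and in both types
$$H_2(X;\xi)/\langle\mathbb F,\mathbb M\rangle\cong\mathbb Z^2\oplus\mathbb Z/2.\tag{4}$$

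**Flux.** For a null-homologous combination of branes, choose a twisted 3-chain $C$ bounding it, and set
$$\Phi=\Big(\frac1n\int_C dx_1\,dy_1\,dx_2,\ \int_Cdx_1\,dy_1\,dy_2\Big)\in(\mathbb R/\mathbb Z)^2 .$$
A twisted 3-cycle is Poincaré dual over $\mathbb R$ to some $m\,dx_2+m'dy_2$. Evaluating on the loops $v_1$ and $e_2+v_2/n$ gives $m\in\mathbb Z$ and $m'\in n\mathbb Z$. So $\Phi$ does not depend on $C$.

The integrands are multiples of $\omega\wedge dx_2$ and $\omega\wedge dy_2$. On a Lagrangian cobordism $\omega=-d(h\,dt)$, and after truncation $t$ is locally constant on the boundary. By Stokes' theorem, $\Phi$ is a cobordism invariant.

**Holonomies.** For special $c$, the normal bundle of $Y_c$ is $\xi\otimes\mathbb R$. Fix a Pin structure on this line bundle. Given a brane $L$ with local system $\eta$, perturb it smoothly to be transverse to $Y_c$. The curve $C=L\cap Y_c$ inherits an orientation and a spin structure. Put
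$$\operatorname{hol}_c(L)=\eta(C)+\nu\epsilon,$$
where $\nu$ is the number of components of $C$ with nonbounding spin structure.

This depends only on the structure. A cobordism or an isotopy meets $Y_c$ in a spin surface with a local system. So $\operatorname{hol}_c$ is well defined on $\operatorname{Cob}(X)$ and is unchanged by sliding. Coorient $Y_{d_0}$ and $Y_{d_1}$ by $dx_2$, and put
$$h_1=\operatorname{hol}_{d_0},\qquad h_2=\operatorname{hol}_{c_0},\qquad h_0=\operatorname{hol}_{d_1}-\operatorname{hol}_{d_0}.$$
Fibres can be slid off $Y_{d_0}\cup Y_{d_1}$. A section meets these two hypersurfaces in circles whose classes differ by 2-torsion. By Theorem 2, $h_0$ takes values in $G[2]$.

### 6.2. The vertical subgroup

Let $\mathcal V$ be generated by the branes on $[\gamma,c]$ with $\gamma$ vertical.

Let $\mathbb F(z,w)$ be obtained from $\mathbb F$ by the move $z$ in $Y_c$ and the move $w$ in $Y_\gamma$. Since $G=2G$, every fibre brane with the grading of $\mathbb F$ has this form. By Lemma 5.2, the class is affine in $w$, and it is affine in $z$ whenever $c$ is generic. Any $w$ can be written as $w_1+w_2-w_3$ with all three positions generic, so the class is always affine in $z$. Thus
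$$\mathbb F(z,w)=\mathbb F+\alpha(z)+\alpha'(w)+\beta(z,w),$$
with $\alpha,\alpha'$ additive and $\beta$ biadditive.

The deck transformation $\sigma$ gives $\mathbb F(z,w)=\mathbb F(z_0+z,w_0-w)$ for fixed $z_0,w_0$. Comparing mixed differences gives $2\beta=0$, so $\beta=0$ because $\mathbb R\oplus G$ is 2-divisible. Then $2\alpha'=0$, so $\alpha'=0$. Therefore $\Delta_{Y_\gamma,g}=0$ for every vertical $\gamma$ and every $g$.

Translate $\gamma$ by $se_1$ and increase the holonomy along $\gamma$ by $k$. Let $\Delta_1(s,k)$ and $\Delta_2(s,k)$ be the resulting changes in the classes of $\mathbb M$ and $\mathbb F$. By what we have just shown, these are well-defined homomorphisms. By Lemma 5.2(b),
$$\mathcal V=\langle\mathbb F,\mathbb M\rangle+\operatorname{im}\Delta_1+\operatorname{im}\Delta_2 .\tag{5}$$

Fix a brane $\mathbb S$ on $[\gamma_0,c_0]$. For $k\in G[2]$, let $\theta(k)$ be the change in its class under twisting by the local system with holonomy $0$ along $\{x_2=0\}$ and $k$ along $\{x_2=\frac12\}$. This local system has holonomy $k$ along $c_0$. Directly from the definitions:

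| | $\Phi$ | $h_1$ | $h_2$ | $h_0$ |
|---|---|---|---|---|
| $\Delta_1(s,k)$ | $(\pm s,0)$ | $\pm k$ | $0$ | $0$ |
| $\Delta_2(s,k)$ | $(0,\pm s)$ | $0$ | $\pm k$ | $0$ |
| $\theta(k)$ | $0$ | $0$ | $k$ | $k$ |

Translation by $e_1$ returns $\mathbb M$ and $\mathbb F$ to the same supports with the same gradings. So $\Delta_i(1,0)=\Delta_i(0,k)$ for some $k$, and the table forces $k=0$. Hence $\Delta_1+\Delta_2$ is an injection of $(\mathbb R/\mathbb Z\oplus G)^2$ into $\operatorname{Cob}(X)$.

### 6.3. The quotient by the vertical subgroup

Let $\mathcal V'$ be generated by $\mathcal V$ and the classes $\theta(k)$.

**Lemma 6.1.** *The map $\theta$ is additive modulo $\mathcal V$, and $\operatorname{Cob}(X)/\mathcal V'$ is a quotient of $\mathbb Z^2\oplus\mathbb Z/2$.*

*Proof.* Every $Y_c$ contains vertical branes, so $\Delta_{Y_c,g}$ vanishes modulo $\mathcal V$. In type II, let $\gamma_1$ have direction $e_1+e_2$; in type I we use only $\gamma_0$. By §5.4 and Lemma 5.2(b), the Klein bottle branes over the $\gamma_i$ generate $\operatorname{Cob}(X)/\mathcal V$.

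For such a brane $\mathbb L$ on $[\gamma_i,c]$, let $\theta_{\mathbb L}(k)$ be the change modulo $\mathcal V$ when the holonomy along $c$ is increased by $k\in G[2]$. Take a relation $\mathbb L=\mathbb L'+\mathbb L''$ from (S1). Twisting along $c'$ or along $c''$ gives $\theta_{\mathbb L'}=\theta_{\mathbb L}=\theta_{\mathbb L''}$.

The structure on $\mathbb L'$ can vary while $\mathbb L''$ stays fixed. So $\theta_{\mathbb L'}$ is independent of that structure, and hence additive. Its values are then 2-torsion, so it is also independent of the grading. By Euclid's algorithm it is the same for all Klein bottles over $\gamma_i$. Surgery with a vertical geodesic in $Y_{d_0}$ shows that it is the same over $\gamma_0$ and $\gamma_1$. So it always equals $\theta$ modulo $\mathcal V$.

Now work modulo $\mathcal V'$, and orient $\gamma_i$. The class of a Klein bottle brane over $\gamma_i$ depends only on the geodesic $c$, oriented by the grading. We denote this class by $c$.

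Over $\gamma_0$, (S1) reduces every class to a combination of $c_0,c_1,d_0,d_1$. Each of the two diagonals through the origin arises from (S1) in two ways. This gives
$$c_0+d_1=c_1+d_0,\qquad c_0-d_1=c_1-d_0 .$$
So $c_0$, $d_0$ and $c_0-c_1$ generate, and $2(c_0-c_1)=0$. This proves the lemma in type I.

In type II, sliding gives $c_0=c_1$. So the classes over $\gamma_0$ are generated by $c_0$ and $d_0$. Likewise, those over $\gamma_1$ are generated by $c_*=\{y_2=\frac14\}$ and $d_0$. The two classes $d_0$ agree up to sign, by surgery in $Y_{d_0}$.

Take a generic horizontal $c$, and apply (S2) over $\gamma_0$ to $d_0$ and $c$. The outgoing geodesic has direction $2v_1+v_2$ and passes through the fixed points on $d_0$. By (S1), its class is $2c_0+d_0$. So a brane on $[\gamma_0,c]$ with fibre holonomy zero has class $\pm2c_0$. In the same way, such a brane on $[\gamma_1,c]$ has class $\pm2c_*$. These two tori agree up to sign, by surgery with a vertical geodesic in $Y_c$. Hence $2(c_0\mp c_*)=0$, which proves the lemma in type II. ∎

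**Proof of Theorem 3.** The group $\operatorname{Cob}(X)/\mathcal V'$ surjects onto the group (4). By Lemma 6.1 this surjection is an isomorphism, since a surjective endomorphism of a finitely generated abelian group is injective. So every null-homologous class lies in $\mathcal V'$. By (5), and because $\mathbb F$ and $\mathbb M$ are homologically independent, such a class is a combination of values of $\Delta_1$, $\Delta_2$ and $\theta$.

The class $\theta(k+k')-\theta(k)-\theta(k')$ is null-homologous and lies in $\mathcal V$. It therefore lies in the image of $\Delta_1+\Delta_2$. Its invariants vanish, so it is zero. By the table, $\Delta_1+\Delta_2+\theta$ is an isomorphism from $(\mathbb R/\mathbb Z\oplus G)^2\oplus G[2]$ onto the null-homologous subgroup, and the invariants are complete.

In type II the sequence splits because $H_2(X;\xi)$ is free. In type I, let $x$ lift the class of order two. Since $h_0(2x)=0$, the class $2x$ lies in the 2-divisible group $\operatorname{im}(\Delta_1+\Delta_2)$. Subtracting a half of it gives a lift of order two. ∎

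**Remark 6.2.** The invariants do not use unobstructedness. So for $G=2G$, allowing all embedded brane cobordisms with weakly exact ends gives the same group.

**Remark 6.3.** Some hypothesis on $G$ is needed in Theorem 3, and also in [MB, Theorem A], which is stated for all $G$. Take type I and $G=\mathbb Z$. The map $(L,\eta)\mapsto([L],\eta\cap[L])$ sends $\operatorname{Cob}(X)$ onto
$$H_2(X;\xi)\oplus H_1(X;\xi)\cong\mathbb Z^6\oplus(\mathbb Z/2)^2 ,$$
since twisting vertical tori realises the generators $v_1,v_2,e_2$ of $H_1(X;\xi)\cong\mathbb Z^2\oplus\mathbb Z/2$. This is not a quotient of $\mathbb Z^6\oplus\mathbb Z/2\oplus(\mathbb R/\mathbb Z)^2$. The group $U_\Lambda$ is divisible, so that case is unaffected.

## 7. The Grothendieck group

In type I, Corollary 4 follows at once from Theorem 2 and [MB, Theorem B]. The following argument covers both types. It uses the same Floer-theoretic inputs as [MB].

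* There is a surjection $\operatorname{Cob}(X)\to K_0(D^b\mathcal Fuk(X))$ that sends each brane to its class [MB, Appendix C].
* There is an exact fully faithful functor $D^b\mathcal Fuk(X)\to D^b\mathrm{Coh}(\check X)$. Here $\check X$ is the mirror surface, which is smooth and projective and whose points are the fibres of $\pi$ with $U_\Lambda$-local systems. Up to shift, fibre branes go to the corresponding skyscraper sheaves and section branes go to line bundles [A; MB, §§4.2, 4.8].

**Proof of Corollary 4.** Let $x$ lie in the kernel. The Euler pairing of branes equals, up to sign, the intersection pairing on $H_2(X;\xi)$. Every class in that group is represented by branes, so by Poincaré duality the homology class of $x$ is torsion.

Choose a brane $\mathbb S'$ on $[\gamma_0,c_0]$ or $[\gamma_0,c_1]$, with the grading of $\mathbb S$, such that $x-(\mathbb S'-\mathbb S)$ is null-homologous. By sliding $\mathbb S'$ in the $y_1$-direction and twisting it, we can make $h_0$, $h_1$ and the first component of $\Phi$ vanish on this difference. Theorem 3 and the table then give
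$$x=\mathbb S'-\mathbb S+\Delta_2(z).$$

Skyscraper sheaves on a smooth surface have trivial determinant. Taking determinants shows that $\mathbb S$ and $\mathbb S'$ correspond to isomorphic line bundles. By full faithfulness, $HF^0(\mathbb S,\mathbb S')\ne0$. The two supports are parallel, so they coincide. Then $HF^0$ is the group $H^0$ with coefficients in the ratio of the two local systems, so this ratio is trivial. Thus $\mathbb S'=\mathbb S$.

It follows that $x=\Delta_2(z)$ is a difference of two fibre branes, and the corresponding points of $\check X$ have the same class in $K_0$. The loop $\gamma$ in the fibres is invariant under monodromy. Its mirror coordinate records $x_1\in\mathbb R/\mathbb Z$ and the holonomy along $\gamma$. This coordinate defines a morphism from $\check X$ to the Tate curve $\Lambda^*/\mathsf T^{na\mathbb Z}$, where $\mathsf T$ is the Novikov variable.

Distinct points of an elliptic curve have distinct classes in $K_0$. Pushing forward therefore gives $z=0$ in $\mathbb R/\mathbb Z\oplus G$. Hence $x=0$. ∎
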